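# Souslin trees are not Δ-spaces: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leiderman and Szeptycki proved that no Souslin tree is a Δ-space in its interval topology. Their proof distributes the levels among infinitely many disjoint stationary sets. We show that it suffices to number the nodes of each level in an arbitrary way. The resulting proof takes three short steps and works directly from the definitions, without clubs or stationary sets. An appendix gives a short proof of their other principal theorem, on ladder systems in a Cohen extension.

## 1. The theorem and what is new

A space $X$ is a **Δ-space** if, for every decreasing sequence of sets $D_n\subseteq X$ with empty intersection, there is a decreasing sequence of open sets $U_n\supseteq D_n$ with empty intersection. We call a sequence $(D_n)$ for which this fails a *witness*. Kąkol and Leiderman [4] showed that a Tychonoff space $X$ is a Δ-space exactly when $C_p(X)$ is distinguished.

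An *$\omega_1$-tree* is a tree of height $\omega_1$ with countable levels. It is **Souslin** if all its chains and antichains are countable. We write $\operatorname{ht}(t)$ for the height of a node $t$. The **interval topology** has as a base the sets $(s,t]=\{x:s<x\le t\}$ and the singletons of minimal nodes. We make no normality, splitting or Hausdorff assumption on trees.

**Theorem 1** (Leiderman–Szeptycki [5, Theorem 3.6]). *No Souslin tree is a Δ-space.*

The only earlier proof I know is the one in [5]. It first uses predense sets and maximal antichains to show that the closure of an uncountable subset of the tree meets a club of levels. It then invokes Ulam's theorem [7] that $\omega_1$ contains infinitely many pairwise disjoint stationary sets. Finally, it shows that the corresponding unions of levels have no point-finite open expansion.

**What is new** here is a different witness, obtained by deleting finitely many nodes from each level.

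**Theorem 2.** *Let $T$ be a Souslin tree, and let $e:T\to\omega$ be any function that is one-to-one on each level. For every $n$, every open set containing*
$$D_n=\{t\in T:e(t)\ge n\}$$
*has countable complement.*

Theorem 1 follows at once. Such an $e$ exists because the levels are countable. The sets $D_n$ decrease and have empty intersection. If $U_n\supseteq D_n$ are open, then $\bigcap_n U_n$ omits only countably many nodes of the uncountable set $T$, so it is nonempty.

## 2. Proof of Theorem 2

Let $F$ be the complement of an open set containing $D_n$. Then $F$ is closed and has at most $n$ nodes on each level. Suppose that $F$ is uncountable. Call a node of $T$ *large* if uncountably many nodes of $F$ lie above it. Let $w(\alpha)$ be the number of large nodes on level $\alpha$.

**Step 1: $w$ is positive and nondecreasing.** For each $\beta<\omega_1$, only countably many nodes have height at most $\beta$. By the pigeonhole principle, some node on level $0$ is large, and every large node has a large extension on every higher level. Distinct nodes of one level have distinct extensions.

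**Step 2: $w\le n$.** Given $\alpha_0<\omega_1$, define countable ordinals $\alpha_0<\alpha_1<\cdots$ as follows. The minimal elements of $\{x\in F:\operatorname{ht}(x)\ge\alpha_k\}$ form an antichain $M_k$. It is countable, so we can choose $\alpha_{k+1}$ above the heights of all its members. Put $\delta=\sup_k\alpha_k$.

Let $t$ be a large node on level $\delta$, and pick $x\in F$ above $t$. For each $k$ there is $m_k\in M_k$ with $m_k\le x$. Since $\alpha_k\le\operatorname{ht}(m_k)<\delta$, the nodes $m_k$ lie below $t$ and converge to $t$. Hence $t\in F$. Therefore $w(\alpha_0)\le w(\delta)\le n$.

**Step 3: an uncountable chain.** Choose $\alpha$ at which $w$ attains its maximum, and a large node $s$ on level $\alpha$. On each higher level $s$ has exactly one large extension, since a second one would increase $w$. Predecessors of large nodes are large, so these extensions form an uncountable chain. This is a contradiction. ∎

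## 3. Comparison with the earlier proof

The two devices used above are classical. Step 2 is the usual closing-off argument for Souslin trees; versions of it appear in [1, Lemma 2.2(e)] and [5, Lemma 3.7]. Step 3 is the argument, going back to Kurepa, that a tree of height $\omega_1$ with finite levels has an uncountable branch; see [6]. The point of the new witness is that these two observations are all it needs.

Of the proof in [5], only one recursion of length $\omega$ remains. Point-finite expansions, predense sets, maximal antichains, clubs and stationary sets are no longer used. Most importantly, Ulam's theorem is replaced by the fact that a nonempty bounded set of integers has a maximum.

This last saving could not be made by streamlining the earlier argument. The next proposition shows that any witness made of whole levels already yields infinitely many disjoint stationary sets. This is so whether the witness is verified by clubs, pressing down, elementary submodels or forcing with the tree. The proposition serves only as a comparison and is not part of the proof of Theorem 1.

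**Proposition 3.** *Let $T$ be an $\omega_1$-tree, and let $S_0\supseteq S_1\supseteq\cdots$ be subsets of $\omega_1$ with empty intersection. If the sets $D_n=\{t:\operatorname{ht}(t)\in S_n\}$ form a witness, then infinitely many of the disjoint sets $S_k\setminus S_{k+1}$ are stationary.*

*Proof.* Otherwise some $S_m=\bigcup_{k\ge m}(S_k\setminus S_{k+1})$ misses a club $C$. For $\gamma\in C$, put
$$W_\gamma=\{t:\operatorname{ht}(t)<\gamma\text{ and }C\cap[\operatorname{ht}(t),\gamma)=\emptyset\}.$$
These sets are countable and pairwise disjoint. They are open because $C$ is closed, and their union $W$ contains $D_m$.

Choose $g:W\to\omega$ one-to-one on each $W_\gamma$. Put $U_n=T$ for $n<m$, and
$$U_n=D_n\cup\{t\in W:g(t)\ge n\}\qquad(n\ge m).$$
For $n\ge m$, the set $U_n$ is a union of cofinite subsets of the $W_\gamma$. It is open because points of $T$ are closed. The sets $U_n\supseteq D_n$ decrease and have empty intersection, so $(D_n)$ is not a witness. ∎

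## Appendix. The ladder system theorem

The paper [5] singles out one other theorem as a main result. We give a short proof of it as well, independent of the preceding sections.

Let $\Lambda$ be the set of nonzero countable limit ordinals. A *ladder system* $L=(s_\delta)_{\delta\in\Lambda}$ consists of cofinal sets $s_\delta\subseteq\delta$ of order type $\omega$. Its space is
$$X_L=(\omega_1\times\{0\})\cup(\Lambda\times\{1\}).$$
The points $(\alpha,0)$ are isolated. A basic neighbourhood of $(\delta,1)$ consists of that point and a cofinite subset of $s_\delta\times\{0\}$. As in [5, §2], a space is *countably metacompact* if it has no witness consisting of closed sets.

**Theorem 4** (Leiderman–Szeptycki [5, Theorem 5.3]). *After adding one Cohen real, there is a ladder system $L$ on $\omega_1$ such that $X_L$ is not countably metacompact, and hence is not a Δ-space.*

The proof in [5] works with names for the open sets and stabilizes conditions using the pigeonhole principle and Fodor's lemma. Below, the ladders are the record values of a generic sequence, so a one-term extension of a condition does the work. The ingredients are standard, and I claim only the shorter arrangement. The use of a Cohen real to obtain ladders that meet uncountable sets goes back at least to Juhász [3]. For related examples, including one in ZFC at a larger cardinal, see Carvalho, Inamdar and Rinot [2]. Unlike Section 2, this appendix does use Ulam's theorem.

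*Proof.* In the ground model $V$, fix surjections $h_\delta:\omega\to\delta$ for $\delta\in\Lambda$. Let $c\in\omega^\omega$ be generic for $\omega^{<\omega}$. This forcing is countable, so it preserves $\omega_1$. Let $s_\delta$ consist of those terms of the sequence
$$h_\delta(c(0)),\ h_\delta(c(1)),\ \dots$$
that exceed all earlier terms. We claim:

$(*)$ *If $B\in V$ is a cofinal subset of $\delta$, then $s_\delta\cap B$ is cofinal in $\delta$.*

Indeed, given a condition $p$ and $\beta<\delta$, choose $j$ such that $h_\delta(j)$ belongs to $B$ and exceeds $\beta$ and every $h_\delta(p(i))$. Then $p^\frown\langle j\rangle$ forces $h_\delta(j)\in s_\delta$. So $(*)$ holds by density. Taking $B=\delta$ shows that $s_\delta$ is cofinal in $\delta$. It is the range of a strictly increasing sequence, so it has order type $\omega$.

In $V[c]$, take pairwise disjoint stationary sets $E_k\subseteq\Lambda$, and put $D_n=\bigcup_{k\ge n}E_k\times\{1\}$. These sets are closed, decrease, and have empty intersection. It suffices to show that for every open $U\supseteq D_n$, the set $A=\{\alpha:(\alpha,0)\notin U\}$ is countable.

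Suppose that $A$ is uncountable, and let $\dot A$ be a name for it. Then $A$ is the union of the ground-model sets
$$\{\alpha:c{\restriction}m\Vdash\alpha\in\dot A\}\qquad(m<\omega),$$
so one of them, say $B$, is uncountable. The ordinals $\delta\in\Lambda$ for which $B\cap\delta$ is cofinal in $\delta$ form a club. Choose such a $\delta$ in $E_n$. By $(*)$, every neighbourhood of $(\delta,1)$ meets $B\times\{0\}$. But $U$ is a neighbourhood of $(\delta,1)$ that misses $B\times\{0\}$, a contradiction. ∎
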